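# Strong order one for the stochastic cubic Schrödinger and wave equations in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that standard explicit schemes converge with strong order one for two conservative SPDEs: the defocusing cubic Schrödinger equation with Stratonovich multiplicative noise on $\mathbb R^2$, $\mathbb T^2$ and $\mathbb R^3$, and the cubic wave equation with bounded multiplicative noise on $\mathbb T^3$. The estimates hold in every $L^q(\Omega)$, uniformly over the time grid, without damping or smallness assumptions. The main step is to show that the time integral of the local Lipschitz constant along the solution has all exponential moments. For the Schrödinger equation this rests on a new Morawetz inequality, whose weight solves a Monge–Ampère equation.

## 1. Introduction

Klioba [Kl] proved pathwise uniform strong rates for tamed exponential Euler schemes for hyperbolic SPDEs with superlinear coefficients. Her theorem assumes coercivity and a one-sided Lipschitz condition, so her Schrödinger and wave examples contain nonlinear damping. The basic conservative models fall outside these assumptions. They are

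$$du=i(\Delta u-|u|^2u)\,dt-iu\circ dW,\qquad W=\sum_n\phi_n\beta_n, \tag{NLS}$$

$$du=v\,dt,\qquad dv=(\Delta u-u^3+h(u))\,dt+\sum_n g_n(x,u)\,d\beta_n. \tag{NLW}$$

Here the $\beta_n$ are independent real Brownian motions.

Without monotonicity, an algebraic strong rate can fail even for SDEs with smooth bounded coefficients [HHJ]. For (NLS) and (NLW), Gronwall's lemma amplifies errors by $\exp(C\int\|u\|_\infty^2dt)$ and $\exp(C\int\|u\|_6^2dt)$, respectively. The established method [CHJ, HJ] bounds these integrals by a power less than one of the energy, which has an exponential tail. Sobolev inequalities give such a bound only for $d=1$ in (NLS) and $d\le2$ in (NLW).

### Previous results

To my knowledge, the best earlier results are the following.

* For (NLS) with $d=1$, Cui, Hong, Liu and Zhou [CHL, CHLZ] proved algebraic strong rates, including order $1/2$ for splitting schemes.
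* For (NLS) with $d\ge2$, algebraic rates were known in probability or after truncation [dBD, Liu], and for smooth nonlocal nonlinearities [BC]. The strong bounds of Cui [Cui] for the two-dimensional cubic equation are of logarithmic type.
* For (NLW), strong rates were known for $d\le2$ with additive noise [CHJS, QW], and for globally Lipschitz nonlinearities [Wa].
* For the one-dimensional KdV equation with additive noise, Li, Niu and Li [LNL] recently proved order one. They use a higher KdV conservation law, which has no analogue here.

### Results

We write both equations in Itô form,
$$U(t)=S(t)U_0+\int_0^tS(t-s)F(U)\,ds+\sum_n\int_0^tS(t-s)G_n(U)\,d\beta_n,$$
on Hilbert spaces $Y\subset X$.

* For (NLS): $X=L^2$, $Y=H^2$, $S(t)=e^{it\Delta}$, $G_n(u)=-i\phi_nu$, and $F(u)=-i|u|^2u-\frac12\mu u$ with $\mu=\sum\phi_n^2$.
* For (NLW): $U=(u,v)$, $X=H^1\times L^2$, $Y=H^2\times H^1$, $S$ is the group of $\partial_t^2-\Delta+1$, $F=(0,u-u^3+h(u))$, and $G_n=(0,g_n(\cdot,u))$.

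Fix $T>0$. Let $k=T/N\le1$ and $t_j=jk$, and write $\delta_j$ for the increment over $[t_j,t_{j+1}]$. Initial data are deterministic.

The operator $\Pi$ is either the identity or the Fourier projection onto $|\xi|\le\kappa$. In the second case we require $\kappa\ge k^{-1/2}$ for (NLS) and $\kappa\ge k^{-1}$ for (NLW). All schemes start from $V_0=\Pi U_0$. The stopped exponential Euler scheme of [Kl] is

$$V_{j+1}=\Pi S(k)\Big(V_j+\mathbf 1_{\{\|F(V_j)\|_Y+\|G(V_j)\|_{\ell^2(Y)}\le k^{-1/4}\}}\Big[kF(V_j)+\sum_nG_n(V_j)\delta_j\beta_n\Big]\Big). \tag{E}$$

The usual split-step scheme for (NLS), which involves no taming, is

$$V_{j+1}=\Pi e^{ik\Delta}\big(e^{-ik|V_j|^2-i\delta_jW}V_j\big). \tag{S}$$

**Theorem 1.** *Let $\mathcal O\in\{\mathbb R^2,\mathbb T^2,\mathbb R^3\}$ and $u_0\in H^2(\mathcal O)$. Let the $\phi_n$ be real, with $\sum\|\phi_n\|_{W^{2,\infty}}^2<\infty$. Then (NLS) has a unique solution with paths in $C([0,T];H^2)$, and*
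$$\mathbb E\exp\Big(\lambda\int_0^T\|u\|_\infty^2\,dt\Big)<\infty\quad\text{for every }\lambda>0. \tag{1.1}$$
*For every $q<\infty$, scheme (S) satisfies*
$$\Big(\mathbb E\max_{j\le N}\|V_j-u(t_j)\|_{L^2}^q\Big)^{1/q}\le C_q\,k .$$
*Scheme (E) satisfies the same bound with $k^{1/2}$ in place of $k$.*

**Theorem 2.** *Let $(u_0,v_0)\in H^2(\mathbb T^3)\times H^1(\mathbb T^3)$. Let $h$ be a real polynomial of degree at most two, and let the $g_n$ be real with $\sum\|g_n\|^2_{C_b^2(\mathbb T^3\times\mathbb R)}<\infty$. Then (NLW) has a unique solution with paths in $C([0,T];H^2\times H^1)$, and*
$$\mathbb E\exp\Big(\lambda\int_0^T\|u\|_6^2\,dt\Big)<\infty\quad\text{for every }\lambda>0. \tag{1.2}$$
*For every $q<\infty$, scheme (E) satisfies*
$$\Big(\mathbb E\max_{j\le N}\|V_j-U(t_j)\|_{H^1\times L^2}^q\Big)^{1/q}\le C_q\,k .$$

These are the classical orders of the schemes, with no $\varepsilon$-loss. The tool behind Theorem 1 is a stochastic version of the following deterministic estimate.

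**Theorem 3.** *Let $d\ge1$ and $\alpha>0$. Let $u\in C([0,T];H^2\cap L^\infty(\mathbb R^d))$ solve $iu_t+\Delta u=|u|^{2\alpha}u$. Then*
$$\int_0^T\!\!\int_{\mathbb R^d}|u|^{2\alpha+2+2/d}\,dx\,dt\le C_{d,\alpha}\,\|u(0)\|_2^{1+2/d}\sup_{t\le T}\|\nabla u(t)\|_2 .$$

For $d=1$ this is known [PV, CGT]. For $d\ge2$ it appears to be new. For the three-dimensional cubic equation it controls $L^{14/3}_{t,x}$, whereas the interaction Morawetz estimate [CKSTT] controls $L^4_{t,x}$.

Theorem 3 is the Schrödinger analogue of Serre's estimate for gas dynamics [Ser], and the idea of a Monge–Ampère weight comes from his work. His argument needs a positive stress tensor, which the Schrödinger equation lacks because of the quantum pressure. The new observation is that the quantum pressure still contributes with the right sign if the weight is the optimal transport potential of $|u(t)|^2$ itself.

We do not treat (NLS) on $\mathbb T^3$, with focusing sign, or with additive noise. Nor do we treat (NLW) with unbounded $g_n$.

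## 2. Preliminaries

We write $\|\cdot\|_r$ for spatial Lebesgue norms, and $\|\cdot\|_{(q)}$ and $\|\cdot\|_{(q),Z}$ for the norms of $L^q(\Omega)$ and $L^q(\Omega;Z)$. Implicit constants may depend on $T$, the data and the coefficients. Complex Hilbert spaces are regarded as real ones.

### Structure of the equations

Put $|u|_*=\|u\|_\infty$ for (NLS) and $|(u,v)|_*=\|u\|_6$ for (NLW). Let $\Phi(x)=1+|x|_*^2$. In both cases $S$ is unitary on $X$ and on $Y$, and

$$\|(S(t)-I)x\|_X\lesssim |t|\,\|x\|_Y,\qquad \|x-\Pi x\|_X\lesssim k\|x\|_Y,\qquad |x|_*\lesssim\|x\|_X^{1/4}\|x\|_Y^{3/4}, \tag{2.1}$$

$$\|F(x)-F(y)\|_X\lesssim(\Phi(x)+\Phi(y))\|x-y\|_X,\qquad \|F(x)\|_Y\lesssim\Phi(x)(1+\|x\|_Y), \tag{2.2}$$

$$\|G(x)-G(y)\|_{\ell^2(X)}\lesssim\|x-y\|_X,\qquad \|G(x)\|_{\ell^2(Y)}\lesssim1+\|x\|_Y. \tag{2.3}$$

These follow from the Hölder, Sobolev and Agmon inequalities, together with $\|\nabla u\|_4^2\lesssim\|u\|_\infty\|u\|_{H^2}$.

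The maps $F$ and $G$ are Lipschitz on bounded subsets of $Y$. Hence there is a unique solution up to each stopping time
$$\sigma_m=\inf\{t:\|U(t)\|_Y\ge m\}\wedge(T+1).$$
Itô's formula for $S(-t)U(t)$ gives, for $t\le\sigma_m$,

$$\log(1+\|U(t)\|_Y^2)\le C+C\int_0^t\Phi(U)\,ds+M_t, \tag{2.4}$$

where $M$ is a continuous martingale with $\langle M\rangle_t\le Ct$. In particular, $\sup|M|$ has all exponential moments, uniformly in $m$.

### Energy

Let $\mathcal E=\frac12\|\nabla u\|_2^2+\frac14\|u\|_4^4$, with $\frac12\|v\|_2^2$ added for (NLW). For (NLS), $\|u\|_2$ is conserved and
$$d\mathcal E=\tfrac12\sum_n\|u\nabla\phi_n\|_2^2\,dt-\sum_n\int\operatorname{Im}(\bar u\nabla u)\cdot\nabla\phi_n\,dx\,d\beta_n .$$
For (NLW),
$$d\mathcal E=\Big(\int vh(u)\,dx+\tfrac12\sum_n\|g_n(\cdot,u)\|_2^2\Big)dt+\sum_n\int vg_n(\cdot,u)\,dx\,d\beta_n .$$
These identities, and the local conservation laws below, follow by applying Itô's formula to frequency truncations of $U$ and passing to the limit.

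In both cases the drift and the density of the quadratic variation are at most $C(1+\mathcal E)$. So $\exp(e^{-at}(1+\mathcal E))$ is a supermartingale for large $a$, and

$$\mathbb P\Big(\sup_{t\le\sigma_m}\mathcal E\ge R\Big)\le Ce^{-cR}\quad\text{uniformly in }m. \tag{2.5}$$

For (NLW) we have $\Phi\lesssim1+\mathcal E$, so (2.4) and (2.5) give global existence. In that case set $\sigma=T+1$. For (NLS) set $\sigma=\sigma_m\wedge T$. For large $R$ define
$$\Omega_R=\Big\{\sup_{t\le\sigma}\mathcal E<R\Big\},\qquad [\![\xi]\!]=\|\mathbf 1_{\Omega_R}\xi\|_{L^R(\Omega)} .$$
Thus $R$ is both the energy level and the moment exponent. Note that $[\![\xi^a]\!]\le[\![\xi]\!]^a$ for $\xi\ge0$ and $0<a\le1$.

**Proposition 4.** *With constants independent of $R$ and $m$,*
$$\Big[\!\!\Big[\int_0^\sigma\|u\|_\infty^2dt\Big]\!\!\Big]\lesssim R^{33/34}\ \text{ for (NLS)},\qquad \Big[\!\!\Big[\int_0^T\|u\|_6^2dt\Big]\!\!\Big]\lesssim R^{1-1/1200}\ \text{ for (NLW)}.$$

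We prove this in Sections 3–5, and first record its consequences. By Markov's inequality and (2.5), each integral exceeds $CR^{1-1/1200}$ with probability at most $Ce^{-cR}$. Hence it has all exponential moments, uniformly in $m$.

By (2.4), all moments of $\sup_{t\le\sigma_m\wedge T}\|U\|_Y$ are then bounded uniformly in $m$. Letting $m\to\infty$ gives existence on $[0,T]$, as well as (1.1) and (1.2). Using also the mild formula and (2.1)–(2.3), we obtain for all $q$ and $\lambda$

$$\Big\|\sup_{t\le T}\|U\|_Y\Big\|_{(q)}<\infty,\qquad \|U(t)-U(s)\|_{(q),X}\le C_q|t-s|^{1/2},\qquad \mathbb E\,e^{\lambda\int_0^T\Phi(U)dt}<\infty. \tag{2.6}$$

### Standard tools

**Stochastic integrals.** Let $Z$ be a Hilbert space or $L^2(I;L^6)$. The Burkholder inequality in 2-smooth spaces [Sei] states that, for $q\ge2$,

$$\Big\|\sum_n\int_I f_n\,d\beta_n\Big\|_{(q),Z}\le C\sqrt q\,\Big\|\Big(\int_I\sum_n\|f_n\|_Z^2\,ds\Big)^{1/2}\Big\|_{(q)} . \tag{2.7}$$

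Suppose that $\sum\|f_n(s)\|_Z^2\le b^2$ whenever $s\le\sigma$ and $\mathcal E(s)<R$. Stopping the integrand gives

$$\Big[\!\!\Big[\,\Big\|\sum_n\int_{I\cap[0,\sigma]}f_n\,d\beta_n\Big\|_Z^2\,\Big]\!\!\Big]\lesssim b^2R\,|I| . \tag{2.8}$$

**Endpoint Strichartz estimate** [KT]. On $\mathbb R^3$, if $iw_t+\Delta w=f_1+f_2$ on $I=[a,b]$, then

$$\|w\|_{L^2_IL^6}\lesssim\|w(a)\|_2+\|f_1\|_{L^1_IL^2}+\|f_2\|_{L^2_IL^{6/5}} . \tag{2.9}$$

**Short-time dispersion.** Let $P_\Lambda$, $P_{\le K}$ and $P_{>K}$ be smooth Littlewood–Paley projections, with $\Lambda,K\ge2$ dyadic. We use two kernel bounds.

* On $\mathbb R^2$ or $\mathbb T^2$, the kernel of $P_\Lambda^2e^{it\Delta}$ is $O(\Lambda^2(1+\Lambda^2|t|)^{-1})$ for $|t|\le1/\Lambda$.
* On $\mathbb T^3$, the kernel of $P_\Lambda^2e^{it|\nabla|}$ is $O(\Lambda^3(1+\Lambda|t|)^{-1})$ for $|t|\le1$.

In Euclidean space these are the usual stationary phase bounds. They survive periodization because, for these times, the Euclidean kernels are $O(\Lambda^d(\Lambda|x|)^{-10})$ when $|x|\ge8$; compare [BGT].

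The $TT^*$ argument, after interpolation with the $L^2$ bound in the second case, gives

$$\int_0^\theta\|P_\Lambda e^{it\Delta}f\|_\infty^2dt\lesssim\log\Lambda\,\|f\|_2^2\qquad(d=2,\ \theta\le1/\Lambda), \tag{2.10}$$

$$\int_0^\theta\|P_\Lambda e^{\pm it|\nabla|}f\|_6^2dt\lesssim\theta(\Lambda\theta)^{-2/3}\Lambda^2\|f\|_2^2\qquad(d=3,\ \theta\le1). \tag{2.11}$$

## 3. A Morawetz inequality from the Monge–Ampère equation

Let $\mathbb T_L=\mathbb R^d/(L\mathbb Z)^d$, and let $\rho>0$ be smooth on $\mathbb T_L$ with integral $M$. By [Li], there is a unique smooth periodic $\psi$ of mean zero such that

$$H:=\mathrm{Id}+\nabla^2\psi>0,\qquad \det H=L^d\rho/M . \tag{3.1}$$

The matrix $\rho H^{-1}$ is a constant multiple of the cofactor matrix of $H$. Hence **its rows are divergence free**.

The linearization of (3.1) is $\operatorname{div}(\operatorname{cof}H\,\nabla\,\cdot\,)$, which is invertible between Hölder spaces of mean-zero functions. By the inverse function theorem and uniqueness, $\psi$ depends smoothly on $\rho$.

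**Lemma 5.**

1. *$\|\nabla\psi\|_\infty\le\sqrt d\,L$ and $\operatorname{tr}H\ge dL(\rho/M)^{1/d}$.*
2. *$\int\rho\,H:\nabla^2\log\rho\le0$.*
3. *Suppose $\rho$ is $C^1$ in time with values in $C^\infty$, and $\partial_t\rho+\operatorname{div}J=0$. Then $\int J\cdot\nabla\partial_t\psi\ge-\int\rho^{-1}HJ\cdot J$.*

*Proof.* (1) We have $\partial_i^2\psi\ge-1$. Also, $\partial_i\psi$ is periodic and vanishes somewhere on each line in direction $i$. Hence $|\partial_i\psi|\le L$. The second claim is the arithmetic–geometric mean inequality.

(2) We differentiate the logarithm of (3.1) twice, as is customary in Monge–Ampère regularity theory (see, for example, [Ko]). Write $H^{ab}$ for the entries of $H^{-1}$ and sum over repeated indices. Since $\partial_{ij}H_{ab}=\partial_{ab}H_{ij}$,
$$\partial_{ij}\log\rho=H^{ab}\partial_{ab}H_{ij}-\Gamma_{ij},\qquad \Gamma_{ij}=\operatorname{tr}(H^{-1}\partial_iH\,H^{-1}\partial_jH).$$
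The matrix $\Gamma$ is the Gram matrix of the symmetric matrices $H^{-1/2}\partial_iH\,H^{-1/2}$, so $\Gamma\ge0$. Multiply by $\rho H_{ij}$ and integrate by parts, using $\partial_a(\rho H^{ab})=0$:
$$-\int\rho\,H:\nabla^2\log\rho=\int\rho\,H^{ab}\,\partial_aH_{ij}\,\partial_bH_{ij}+\int\rho\,H:\Gamma\ \ge0 .$$

(3) Differentiating (3.1) in time gives $\partial_t\rho=\operatorname{div}(\rho H^{-1}\nabla\partial_t\psi)$. Testing with $\partial_t\psi$ gives
$$A:=\int\rho H^{-1}\nabla\partial_t\psi\cdot\nabla\partial_t\psi=-\int J\cdot\nabla\partial_t\psi\le A^{1/2}\Big(\int\rho^{-1}HJ\cdot J\Big)^{1/2}.$$
So $A\le\int\rho^{-1}HJ\cdot J$. ∎

Now let $u\not\equiv0$ solve (NLS) on $[0,\sigma]$, in which case $\alpha=1$. Alternatively, let $u$ be as in Theorem 3, in which case $\phi_n=0$ and $\sigma=T$. Put $M=\|u\|_2^2$ and
$$\rho=|u|^2,\quad J=2\operatorname{Im}(\bar u\nabla u),\quad \Xi=4\operatorname{Re}(\nabla\bar u\otimes\nabla u),\quad Q=\tfrac{2\alpha}{\alpha+1}|u|^{2\alpha+2}.$$
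These densities are continuous in time with values in $L^1$. They satisfy

$$\partial_t\rho+\operatorname{div}J=0,\qquad dJ+\operatorname{div}(\Xi+Q\,\mathrm{Id}-\nabla^2\rho)\,dt=-2\sum_n\rho\nabla\phi_n\,d\beta_n . \tag{3.2}$$

There is no Itô correction, since $\rho$ has finite variation in time.

Take $L=2\pi$ on the torus, and any $L>0$ on $\mathbb R^d$. Let $\eta_\varepsilon$ be the heat kernel of $\mathbb T_L$, viewed as a periodic function, and put
$$f^\varepsilon(x)=\int_{\mathcal O}\eta_\varepsilon(x-y)f(y)\,dy .$$
The regularized densities are smooth on $\mathbb T_L$ and satisfy the regularized form of (3.2). Moreover, $\rho^\varepsilon>0$ has integral $M$.

For $\xi\in\mathbb R^d$ we have $\xi\cdot\nabla\rho^\varepsilon+i\,\xi\cdot J^\varepsilon=2(\bar u\,\xi\cdot\nabla u)^\varepsilon$. The Cauchy–Schwarz inequality therefore gives the matrix inequality

$$\rho^\varepsilon\,\Xi^\varepsilon\ge J^\varepsilon\otimes J^\varepsilon+\nabla\rho^\varepsilon\otimes\nabla\rho^\varepsilon . \tag{3.3}$$

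Let $\psi(t)$ solve (3.1) for $\rho^\varepsilon(t)$. It is adapted and $C^1$ in time. Define
$$\mathcal I(t)=\int_{\mathbb T_L}J^\varepsilon\cdot\nabla\psi .$$
By Lemma 5(1), $|\mathcal I|\le2\sqrt d\,LM^{1/2}\|\nabla u\|_2$. By the product rule,
$$d\mathcal I=\Big[\int(\Xi^\varepsilon+Q^\varepsilon\mathrm{Id}-\nabla^2\rho^\varepsilon):(H-\mathrm{Id})+\int J^\varepsilon\cdot\nabla\partial_t\psi\Big]dt+d\mathcal N .$$
Here $\mathcal N$ is a martingale whose $n$-th integrand is bounded by $2\sqrt d\,LM\|\nabla\phi_n\|_\infty$.

By (3.3), Lemma 5(3), and then Lemma 5(2),
$$\begin{aligned}\int(\Xi^\varepsilon-\nabla^2\rho^\varepsilon):H+\int J^\varepsilon\cdot\nabla\partial_t\psi&\ge\int\Big(\frac{\nabla\rho^\varepsilon\otimes\nabla\rho^\varepsilon}{\rho^\varepsilon}-\nabla^2\rho^\varepsilon\Big):H\\&=-\int\rho^\varepsilon H:\nabla^2\log\rho^\varepsilon\ \ge0 .\end{aligned}$$
So the drift of $\mathcal I$ is at least $\int Q^\varepsilon\operatorname{tr}H-\int_{\mathcal O}(\operatorname{tr}\Xi+d\,Q)$. Integrate in time, use Lemma 5(1), and divide by $L$:

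$$\frac d{M^{1/d}}\int_0^\sigma\!\!\int_{\mathbb T_L}Q^\varepsilon(\rho^\varepsilon)^{1/d}\le4\sqrt{dM}\,\sup_{t\le\sigma}\|\nabla u\|_2+\frac1L\int_0^\sigma\!\!\int_{\mathcal O}(\operatorname{tr}\Xi+d\,Q)+\frac{|\mathcal N_\sigma|}L . \tag{3.4}$$

As $\varepsilon\to0$, $Q^\varepsilon$ and $\rho^\varepsilon$ converge almost everywhere to the periodizations of $Q$ and $\rho$. Since both densities are nonnegative,
$$\int_{\mathbb T_L}Q^{\rm per}(\rho^{\rm per})^{1/d}\ge\int_{\mathcal O}Q\rho^{1/d}.$$

In the deterministic case $\mathcal N=0$. Fatou's lemma, followed by $L\to\infty$, **proves Theorem 3**.

For (NLS), apply $[\![\cdot]\!]$ to (3.4). By (2.8), the right side is $O(R^{1/2}+R/L)$, uniformly in $\varepsilon$. Fatou's lemma gives

$$[\![\mathcal M]\!]\lesssim\begin{cases}R^{1/2}&\text{on }\mathbb R^d,\\ R&\text{on }\mathbb T^2,\end{cases}\qquad\text{where }\ \mathcal M=\int_0^\sigma\!\!\int|u|^{4+2/d}. \tag{3.5}$$

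## 4. Proof of Proposition 4 for the Schrödinger equation

Time integrals of $u$ are restricted to $[0,\sigma]$. On $\Omega_R$ we have $\|u\|_2\lesssim1$ and $\|u\|_{H^1}\lesssim R^{1/2}$.

### 4.1 The case $\mathcal O=\mathbb R^3$

Here $\mathcal M=\int\|u\|_{14/3}^{14/3}dt$. The Bernstein and Hölder inequalities and (3.5) give

$$\Big[\!\!\Big[\int\|P_{\le K}u\|_\infty^2dt\Big]\!\!\Big]\lesssim K^{9/7}[\![\mathcal M]\!]^{3/7}\lesssim K^{9/7}R^{3/14}. \tag{4.1}$$

For the high frequencies, divide $[0,T]$ into $n_0=\lceil R^{1/2}\rceil$ equal intervals. On each interval $I=[a,b]$ write $u=y+z+w$, where
$$y=S(t-a)u(a)-\tfrac12\int_a^tS(t-s)\mu u\,ds,$$
$$z=-i\sum_n\int_a^tS(t-s)\phi_nu\,d\beta_n,\qquad w=-i\int_a^tS(t-s)|u|^2u\,ds .$$
For $y$ and $z$ we use $\|P_{>K}f\|_\infty\lesssim K^{-1/2}\|\nabla f\|_6$.

**The term $y$.** By (2.9), $\|\nabla y\|^2_{L^2_IL^6}\lesssim R$ on $\Omega_R$. Summing over the intervals, $y$ contributes $O(K^{-1}R^{3/2})$.

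**The term $z$.** Stop the integrand at $\sigma$ and at the first time $\mathcal E$ reaches $R$. This does not change $z$ on $\Omega_R\times[0,\sigma]$. Let $\xi_I=\|\nabla z\|_{L^2_IL^6}$.

As in [BM], regard $\nabla z$ as a stochastic integral with values in $L^2_IL^6$. Its integrands at time $s$ are the functions
$$t\mapsto-i\mathbf 1_{\{t\ge s\}}S(t-s)\nabla(\phi_nu(s)).$$
By (2.9), their squared norms sum to $O(R)$. Apply (2.7) after multiplying by the indicator of an arbitrary event in $\mathcal F_a$. This gives
$$\mathbb E[\xi_I^q\mid\mathcal F_a]\le(CqR/n_0)^{q/2}\qquad(q\ge2).$$
Hence $\mathbb E[\exp(cn_0\xi_I^2/R)\mid\mathcal F_a]\le2$ for some $c>0$. Since $\xi_I$ is $\mathcal F_b$-measurable, iterating gives
$$\mathbb E\exp\Big(\frac{cn_0}R\sum_I\xi_I^2\Big)\le2^{n_0}.$$
Therefore $\|\sum_I\xi_I^2\|_{(R)}\lesssim(R/n_0)(n_0+R)\lesssim R^{3/2}$. So $z$ also contributes $O(K^{-1}R^{3/2})$.

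**The term $w$.** For complex numbers $\zeta,\zeta'$,
$$\big||\zeta|^2\zeta-|\zeta'|^2\zeta'\big|\lesssim(|\zeta|+|\zeta'|)^{7/3}|\zeta-\zeta'|^{2/3}.$$
Put $f=|u|^2u$. Hölder's inequality with $\frac56=\frac12+\frac13$ gives
$$\|f(\cdot-x')-f\|_{6/5}\lesssim\|u\|_{14/3}^{7/3}\,\big(|x'|\,\|\nabla u\|_2\big)^{2/3}.$$
The kernel of $P_\Lambda$ has mean zero, so on $\Omega_R$
$$\|P_\Lambda f\|_{6/5}\lesssim\Lambda^{-2/3}R^{1/3}\|u\|_{14/3}^{7/3}.$$
The square of the last factor is exactly the integrand of $\mathcal M$. Let $\mathcal M_I$ be the part of $\mathcal M$ coming from $I$. Bernstein's inequality and (2.9) give
$$\|P_{>K}w\|_{L^2_IL^\infty}\lesssim\sum_{\Lambda>K}\Lambda^{1/2}\|P_\Lambda f\|_{L^2_IL^{6/5}}\lesssim K^{-1/6}R^{1/3}\mathcal M_I^{1/2}.$$
Square, sum over $I$, and use (3.5). The contribution of $w$ is $O(K^{-1/3}R^{7/6})$.

**Conclusion.** Together with (4.1), these bounds give
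$$\Big[\!\!\Big[\int\|u\|_\infty^2dt\Big]\!\!\Big]\lesssim K^{9/7}R^{3/14}+K^{-1}R^{3/2}+K^{-1/3}R^{7/6}.$$
For $K\approx R^{10/17}$, the three exponents of $R$ are $33/34$, $31/34$ and $33/34$. ∎

### 4.2 The cases $\mathcal O=\mathbb R^2$ and $\mathcal O=\mathbb T^2$

Now $\mathcal M=\int\|u\|_5^5dt$ and $[\![\mathcal M]\!]\lesssim R$. As in (4.1), the frequencies up to $K$ contribute $O(K^{4/5}R^{2/5})$.

For $\Lambda\ge R^{1/2}$, divide $[0,T]$ into equal intervals of length between $\theta/2$ and $\theta$, where $\theta=\Lambda^{-4/3}R^{-1/3}$. On an interval starting at $a$, split $P_\Lambda u$ into $P_\Lambda S(t-a)u(a)$ and a remainder.

By (2.10) and the $H^1$ bound, the first part contributes $O(R\Lambda^{-2}\log\Lambda)$ per interval. For the remainder we use three facts on $\Omega_R$:

* $\|P_\Lambda f\|_\infty\lesssim\Lambda\|P_\Lambda f\|_2$;
* $\|F(u)\|_2\lesssim R$, since $\|u\|_6^3\lesssim\|u\|_2\|u\|_{H^1}^2$;
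* $\sum_n\|P_\Lambda(\phi_nu)\|_2^2\lesssim R\Lambda^{-2}$.

With (2.8), we obtain
$$\Big[\!\!\Big[\int\|P_\Lambda u\|_\infty^2dt\Big]\!\!\Big]\lesssim\frac{R\log\Lambda}{\theta\Lambda^2}+\Lambda^2\theta^2R^2+\theta R^2\lesssim R^{4/3}\Lambda^{-2/3}\log\Lambda .$$
Sum the square roots over $\Lambda>K$, and take $K\approx R^{5/8}$. The total is $O(R^{9/10}+R^{11/12}\log R)$, which is $O(R^{33/34})$. ∎

## 5. Proof of Proposition 4 for the wave equation

On $\Omega_R$, for $t\le T+1$,
$$\|v\|_2+\|u\|_{H^1}+\|h(u)\|_2\lesssim R^{1/2},\qquad \|u\|_2+\|u\|_4\lesssim R^{1/4}.$$
Sobolev's inequality gives only $\|u\|_6^2\lesssim R$. We gain a power by showing that the potential energy cannot stay concentrated.

### Step 1. Averaged conservation laws

Put $\ell=R^{-1/10}$ and $\tau=\ell^{6/5}$. Choose a smooth $\chi\ge0$ on $\mathbb T$ with integral one and support in $[-3\ell,3\ell]$. We require $\chi\gtrsim1/\ell$ on $[-2\ell,2\ell]$ and $|\chi^{(i)}|\lesssim\ell^{-1-i}$ for $i\le2$.

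For a real density $f$ define
$$f^\flat(t,y)=\int_{\mathbb T^3}\chi(y-x_1)f(t,x)\,dx,\qquad \bar f(t,y)=\frac1\tau\int_t^{t+\tau}f^\flat(s,y)\,ds .$$
Then $\|f^\flat\|_2\lesssim\|f\|_2$, and $\|\partial_y^if^\flat\|_r\lesssim\ell^{-i-1+1/r}\|f\|_1$ for $i\le2$ and $1\le r\le\infty$. Set
$$Q=\tfrac14u^4,\qquad e=\tfrac12v^2+\tfrac12|\nabla u|^2+Q,\qquad p=-v\,\partial_1u,$$
$$D=\tfrac12(v^2-|\nabla u|^2-u^4),\qquad \Theta=(\partial_1u)^2+D+Q .$$
Writing $h=h(u)$ and $g_n=g_n(\cdot,u)$, Itô's formula gives
$$\begin{aligned}
de^\flat+\partial_yp^\flat\,dt&=\Big(vh+\tfrac12\sum g_n^2\Big)^\flat dt+\sum(vg_n)^\flat d\beta_n,\\
dp^\flat+\partial_y\Theta^\flat\,dt&=-(h\,\partial_1u)^\flat dt-\sum(g_n\partial_1u)^\flat d\beta_n,\\
d(uv)^\flat&=\big(2D^\flat+\tfrac12\partial_y^2(u^2)^\flat+(uh)^\flat\big)dt+\sum(ug_n)^\flat d\beta_n .
\end{aligned}$$

On the right of the first two equations, the drifts are $O(R)$ in $L^1$ and the noise coefficients are $O(R^{1/2})$ in $\ell^2(L^2)$. By (2.8), their integrals over an interval of length at most $\tau$ satisfy $[\![\,\|\cdot\|_1]\!]\lesssim R\tau^{1/2}$. Hence, for $t\le T$,

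$$\partial_t\bar e+\partial_y\bar p=r_1,\qquad\partial_t\bar p+\partial_y\bar\Theta=r_2,\qquad [\![\,\|r_i(t)\|_1]\!]\lesssim R\tau^{-1/2}. \tag{5.1}$$

For the same reason, when $t\le s\le t+\tau$,

$$[\![\,\|e^\flat(s)-e^\flat(t)\|_1]\!]\lesssim R(\tau/\ell+\tau^{1/2})\lesssim R\ell^{1/5}. \tag{5.2}$$

Integrate the third equation over $[t,t+\tau]$ and solve for $\bar D$. This gives

$$[\![\,\|\bar D(t)\|_2]\!]\lesssim\tau^{-1}\ell^{-1/2}R^{3/4}+\ell^{-5/2}R^{1/2}+\tau^{-1/2}R^{3/4}\lesssim\ell^{-5/2}R^{3/4}. \tag{5.3}$$

### Step 2. An interaction estimate

We use the one-dimensional div–curl functional, in the manner of Tartar and Bony. Let $\langle\cdot\rangle$ denote the mean over $\mathbb T$, and let $\psi(t,\cdot)$ be the mean-zero primitive of $\bar e-\langle\bar e\rangle$.

On $\Omega_R$, the norms $\|\psi\|_\infty$, $\|\bar e\|_1$, $\|\bar p\|_1$ and $\|\bar\Theta\|_1$ are all $O(R)$. By (5.1),
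$$\frac d{dt}\int\bar p\,\psi=\int\bar\Theta(\bar e-\langle\bar e\rangle)-\int\bar p(\bar p-\langle\bar p\rangle)+O\big(R\|r_1\|_1+R\|r_2\|_1\big).$$
Consequently,

$$\Big[\!\!\Big[\int_0^T\!\!\int(\bar e\,\bar\Theta-\bar p^2)\Big]\!\!\Big]\lesssim R^2\tau^{-1/2}. \tag{5.4}$$

Let $a=\overline{v^2}$, $b=\overline{(\partial_1u)^2}$ and $c=\overline{(\partial_2u)^2+(\partial_3u)^2}$. Then $\bar p^2\le ab$, and
$$\bar e=a-\bar D-\bar Q,\qquad \bar\Theta=b+\bar D+\bar Q,\qquad a-b=2\bar D+c+4\bar Q .$$
Since $c+4\bar Q\le4\bar e$, it follows that
$$\bar e\,\bar\Theta-\bar p^2\ge(\bar Q+\bar D)(3\bar Q+\bar D+c)\ge3\bar Q^2-4|\bar D|\,\bar e .$$
By (5.3) and $\|\bar e\|_2\lesssim R\ell^{-1/2}$, the last term contributes $O(\ell^{-3}R^{7/4})=O(R^{2.05})$. This is less than $R^2\tau^{-1/2}=R^{2.06}$. So (5.4) yields

$$\Big[\!\!\Big[\int_0^T\|\bar Q\|_2^2\,dt\Big]\!\!\Big]\lesssim R^2\tau^{-1/2}. \tag{5.5}$$

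### Step 3. Removing the time average

We have $0\le Q^\flat\le e^\flat\lesssim R/\ell$ on $\Omega_R$. Hence, for $s\in[t,t+\tau]$,
$$\|Q^\flat(s)\|_2^2\le\int Q^\flat(s)\,e^\flat(t)\,dy+CR\ell^{-1}\|e^\flat(s)-e^\flat(t)\|_1 .$$
Average over $s$ and integrate over $t\in[0,T]$. The left side is then at least $\int_\tau^T\|Q^\flat\|_2^2$. The first term on the right is at most $CR\ell^{-1/2}\int_0^T\|\bar Q\|_2$. The missing interval $[0,\tau]$ contributes $O(\tau R^2/\ell)$. By (5.2) and (5.5),
$$\Big[\!\!\Big[\int_0^T\|Q^\flat\|_2^2\,dt\Big]\!\!\Big]\lesssim R^2\big(\ell^{-1/2}\tau^{-1/4}+\ell^{-4/5}+\tau/\ell\big)\lesssim R^2\ell^{-4/5}.$$

Let $\mathfrak m(t)=\sup_x\int_{B(x,\ell)}u(t)^4$. The lower bound on $\chi$ gives $\mathfrak m^2\lesssim\ell\|Q^\flat\|_2^2$. Therefore

$$\Big[\!\!\Big[\int_0^T\mathfrak m^2\,dt\Big]\!\!\Big]\lesssim R^2\ell^{1/5}=R^{2-1/50}. \tag{5.6}$$

### Step 4. Frequency decomposition

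Take $K\approx R^{1+1/600}$, so that $K\ge1/\ell$. The kernel of $P_{\le K}$ decays rapidly at scale $1/K$. Hölder's inequality and a covering by balls of radius $1/K$ give $\|P_{\le K}u\|_\infty^4\lesssim K^3\mathfrak m$. Thus
$$\|P_{\le K}u\|_6^2\le\|P_{\le K}u\|_\infty^{2/3}\|P_{\le K}u\|_4^{4/3}\lesssim K^{1/2}\mathfrak m^{1/6}R^{1/3}.$$
By (5.6), the low frequencies contribute $O(K^{1/2}R^{1/2-1/600})=O(R^{1-1/1200})$.

For the high frequencies, divide $[0,T]$ into equal intervals of length $\theta\approx R^{-1-1/2400}$. On each interval, split $P_{>K}u$ into a remainder and the free wave with the same data at the left endpoint.

By (2.11), summed over $\Lambda>K$, the free waves contribute $O(R(K\theta)^{-2/3})$ in total.

The forcing $-u^3+h(u)$ is $O(R^{3/2})$ in $L^2$, and the noise coefficient is $O(1)$ in $\ell^2(L^2)$. By the linear energy estimate, Sobolev's inequality and (2.8), the remainder contributes $O(\theta^2R^3+\theta R)$.

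Both contributions are $O(R^{1-1/1200})$. This completes the proof of Proposition 4. ∎

## 6. From exponential moments to convergence rates

We now prove a version of Milstein's fundamental convergence theorem [MT]. It requires exponential moments only of the exact solution. The numerical solution needs only a crude a priori bound.

From here on, constants may depend on $q$. Write $U_j=U(t_j)$ and $\mathbb E_j=\mathbb E[\,\cdot\mid\mathcal F_{t_j}]$, and let $\mathcal B=\{x:\|x\|_Y\le k^{-1/16}\}$. Consider a scheme
$$V_{j+1}=\Pi\Psi_j(V_j),\qquad \Psi_j(x)=S(k)x+A(x)+B_j(x).$$
Here $A$ is deterministic and measurable. The term $B_j(x)$ is jointly measurable, has mean zero, and is determined by the Brownian increments on $[t_j,t_{j+1}]$.

**Theorem 6.** *Assume (2.1) and (2.6), and let $\gamma\in[\frac12,1]$. Suppose the following hold for all $q\ge4$, with (a) and (b) required only for small $k$.*

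*(a) Stability. For $x,y\in\mathcal B$,*
$$\|A(x)-A(y)\|_X\lesssim k(\Phi(x)+\Phi(y))\|x-y\|_X,\qquad \|A(x)\|_Y\lesssim k\Phi(x)(1+\|x\|_Y),$$
$$\|B_j(x)-B_j(y)\|_{(q),X}\lesssim\sqrt k\,\|x-y\|_X,\qquad \|B_j(x)\|_{(q),Y}\lesssim\sqrt k\,(1+\|x\|_Y).$$

*(b) Consistency. The defect $\mathfrak d_j=\mathbf 1_{\{U_j\in\mathcal B\}}(U_{j+1}-\Psi_j(U_j))$ satisfies*
$$\|\mathfrak d_j\|_{(q),X}\lesssim k^{\gamma+1/2},\qquad\|\mathbb E_j\mathfrak d_j\|_{(q),X}\lesssim k^{\gamma+1}.$$

*(c) Crude bound. $\big\|\max_j\|V_j\|_X\big\|_{(q)}\lesssim k^{-1}$.*

*Then $\big\|\max_j\|V_j-U_j\|_X\big\|_{(q)}\lesssim k^\gamma$ for all $q<\infty$.*

We first prove a discrete Gronwall lemma.

**Lemma 7.** *Let $q\ge4$ and $\varepsilon>0$. Let $z_j\ge0$ be adapted, with $z_0$ deterministic and $z_{j+1}\le\|a_j+b_j\|$. Here $a_j$ and $b_j$ take values in a Hilbert space, $a_j$ is $\mathcal F_{t_j}$-measurable, and $b_j$ is $\mathcal F_{t_{j+1}}$-measurable with $\mathbb E_jb_j=0$. Suppose that*
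$$\|a_j\|\le z_j+r_j,\qquad\|r_j\|_{(q)}\lesssim k\varepsilon,\qquad\|b_j\|_{(q)}\lesssim\sqrt k\,(\|z_j\|_{(q)}+\varepsilon).$$
*Then $\|\max_{j\le N}z_j\|_{(q)}\lesssim z_0+\varepsilon$.*

*Proof.* Let $Z_n=\varepsilon+\|\max_{j\le n}z_j\|_{(q)}$, which is finite by induction. We have
$$z_{j+1}^2\le z_j^2+kz_j^2+2r_j^2/k+\|b_j\|^2+2\langle a_j,b_j\rangle .$$
The last term is a martingale difference whose $L^{q/2}$ norm is $O(\sqrt k\,Z_j^2)$. Summing and applying Burkholder's inequality gives
$$Z_n^2\lesssim Z_0^2+k\sum_{j<n}Z_j^2+\Big(k\sum_{j<n}Z_j^4\Big)^{1/2}.$$
Hence $Z_n^4\lesssim Z_0^4+k\sum_{j<n}Z_j^4$, and Gronwall's lemma applies. ∎

*Proof of Theorem 6.* By (c), we may assume that $k$ is small. Let $e_j=V_j-\Pi U_j$. Let $\nu$ be the first $j$ at which
$$V_j\notin\mathcal B,\quad\text{or}\quad U_j\notin\mathcal B,\quad\text{or}\quad\|e_j\|_X>k^{1/4}.$$
Set $\nu=N$ if there is no such $j$. By (2.1),

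$$\|V_j-U_j\|_X\le\|e_j\|_X+Ck\|U_j\|_Y . \tag{6.1}$$

For $j<\nu$ it follows that $|V_j-U_j|_*\lesssim k^{1/16}k^{-3/64}\le1$. Thus $\Phi(V_j)\lesssim\Phi(U_j)$ before time $\nu$.

*Weighted estimates.* Fix a large constant $C_0$ and put
$$w_j=\prod_{i<j}\big(1+C_0k\Phi(U_i)\big)^{-1},\qquad z_j=w_j\|e_{j\wedge\nu}\|_X .$$
Note that $w_{j+1}$ is $\mathcal F_{t_j}$-measurable. The operator $\Pi$ is an orthogonal projection commuting with $S$. So on $\{j<\nu\}$ we have $w_{j+1}e_{j+1}=\Pi(a_j+b_j)$, where
$$a_j=w_{j+1}\big(S(k)e_j+A(V_j)-A(U_j)-\mathbb E_j\mathfrak d_j\big),$$
$$b_j=w_{j+1}\big(B_j(V_j)-B_j(U_j)-\mathfrak d_j+\mathbb E_j\mathfrak d_j\big).$$
On $\{j\ge\nu\}$, set $a_j=w_{j+1}e_\nu$ and $b_j=0$.

By (a) and (6.1), if $C_0$ is large then $\|a_j\|_X\le z_j+r_j$, where
$$r_j=Ck^2\Phi(U_j)\|U_j\|_Y+\|\mathbb E_j\mathfrak d_j\|_X .$$
By (b) and (2.6), $\|r_j\|_{(q)}\lesssim k^{1+\gamma}$. By (a), (b) and independence of the increments,
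$$\|b_j\|_{(q),X}\lesssim\sqrt k\,(\|z_j\|_{(q)}+k^\gamma).$$
So Lemma 7 applies with $\varepsilon=k^\gamma$.

The lemma also applies in $Y$ to $w_j\|V_{j\wedge\nu}\|_Y$, with $\varepsilon=1$ and $r_j=Ck\Phi(U_j)$. In this case we take $a_j=w_{j+1}(S(k)V_j+A(V_j))$ and $b_j=w_{j+1}B_j(V_j)$ before time $\nu$.

Since $w_j$ is decreasing, we obtain for every $q$

$$\Big\|w_N\max_{j\le\nu}\|e_j\|_X\Big\|_{(q)}\lesssim k^\gamma,\qquad\Big\|w_N\max_{j\le\nu}\|V_j\|_Y\Big\|_{(q)}\lesssim1 . \tag{6.2}$$

*Removing the weight.* Let
$$\zeta=\sum_j\int_{t_j}^{t_{j+1}}|U(t)-U_j|_*^2\,dt,\qquad\mathcal G=\{\zeta\le1\}.$$
By (2.1) and (2.6), $\|\zeta\|_{(q)}\lesssim k^{1/4}$ for every $q$. Hence $\mathbb P(\mathcal G^c)=O(k^r)$ for every $r$. On $\mathcal G$,
$$\log(1/w_N)\le C_0k\sum_{j<N}\Phi(U_j)\le2C_0\int_0^T\Phi(U)\,dt+2C_0 .$$
By the exponential moments in (2.6) and Hölder's inequality, (6.2) holds with $\mathbf 1_{\mathcal G}$ in place of $w_N$.

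*Removing the stopping.* Markov's inequality now gives
$$\mathbb P(\mathcal G\cap\{\nu<N\})\lesssim k^{q/16}+k^{q(\gamma-1/4)}\quad\text{for every }q.$$
So the complement of $\mathcal G\cap\{\nu=N\}$ has probability $O(k^r)$ for every $r$. By (c) and the Cauchy–Schwarz inequality, that complement contributes $O(k)$ to the error. On $\mathcal G\cap\{\nu=N\}$, the required bound follows from (6.1) and the unweighted form of (6.2). ∎

## 7. Proof of the error bounds in Theorems 1 and 2

We have already proved (2.6). It remains to check (a)–(c) for each scheme.

### 7.1 The stopped exponential Euler scheme

On $\mathcal B$ we have $\|F\|_Y+\|G\|_{\ell^2(Y)}\lesssim k^{-3/16}$. So for small $k$ the indicator in (E) equals one on $\mathcal B$, and there
$$A=kS(k)F,\qquad B_j=S(k)\sum_nG_n\,\delta_j\beta_n .$$
Condition (a) follows from (2.2) and (2.3).

Because of the indicator, each step increases $\|V_j\|_X$ by at most a quantity that is $O(k^{1/4})$ in $L^q(\Omega)$. This gives (c).

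On $\{U_j\in\mathcal B\}$ the defect is
$$\begin{aligned}\mathfrak d_j={}&\int_{t_j}^{t_{j+1}}\big[S(t_{j+1}-s)F(U(s))-S(k)F(U_j)\big]ds\\&+\sum_n\int_{t_j}^{t_{j+1}}\big[S(t_{j+1}-s)G_n(U(s))-S(k)G_n(U_j)\big]d\beta_n .\end{aligned}$$
By (2.1)–(2.3) and (2.6), the two integrands are $O(k^{1/2})$ in $L^q(\Omega;X)$ and $L^q(\Omega;\ell^2(X))$, respectively. The stochastic integral has conditional mean zero. So (b) holds with $\gamma=\frac12$.

For (NLW), $F$ and $G$ depend only on $u$, and
$$\|u(s)-u(t_j)\|_{H^1}\le k\sup_t\|v(t)\|_{H^1}.$$
Both integrands are therefore $O(k)$, and (b) holds with $\gamma=1$. This proves Theorem 2 and the last assertion of Theorem 1.

### 7.2 The split-step scheme

Condition (c) holds because $\|V_j\|_2\le\|u_0\|_2$.

**Stability.** Let $Z=\delta_jW$. At each point, $Z$ is a centred Gaussian variable of variance $k\mu$. Its derivatives of order at most two are Gaussian with variance $O(k)$. Put $\Upsilon(y)=(e^{-ik|y|^2}-1)y$. Then
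$$A(y)=S(k)\big[(e^{-k\mu/2}-1)y+e^{-k\mu/2}\Upsilon(y)\big],$$
$$B_j(y)=S(k)\big[(e^{-iZ}-e^{-k\mu/2})(y+\Upsilon(y))\big].$$

For $y\in\mathcal B$ we have $k\Phi(y)\lesssim1$. In this range the derivatives of $\Upsilon$, as a function on $\mathbb R^2$, satisfy $|\Upsilon^{(i)}(y)|\lesssim k|y|^{3-i}$ for $i\le2$. So $k^{-1}\Upsilon$ satisfies (2.2) on $\mathcal B$.

Next, $\|e^{-k\mu/2}-1\|_{W^{2,\infty}}\lesssim k$. Finally, $e^{-iZ}-e^{-k\mu/2}$ and its first two derivatives are $O(\sqrt k)$ in $L^q(\Omega)$, uniformly in space. Minkowski's inequality gives
$$\|(e^{-iZ}-e^{-k\mu/2})f\|_{(q),H^s}\lesssim\sqrt k\,\|f\|_{H^s}\qquad(s=0,2).$$
These three bounds prove (a).

**Consistency.** Write $O(k^a)$ for a term of that size in every $L^q(\Omega;L^2)$. Write $O_0(k^a)$ if, in addition, $\mathbb E_j$ annihilates it. Products with powers of the noise are estimated by Minkowski's inequality, as above.

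Let $y=u(t_j)$ and $Z_s=W(s)-W(t_j)$, for $s\in[t_j,t_{j+1}]$. The mild formula and (2.6) give
$$\|u(s)-y\|_{(q),H^1}\lesssim k^{1/2},\qquad u(s)=y-iyZ_s+O(k).$$
The remainder in the first-order Taylor expansion of $F$ at $y$ is bounded pointwise by $C(|y|+|u(s)|)|u(s)-y|^2$. This is $O(k)$, because $H^1\subset L^4$. Hence
$$F(u(s))=F(y)+O_0(k^{1/2})+O(k).$$
Using (2.1), the drift integral over the step equals
$$kS(k)F(y)+O_0(k^{3/2})+O(k^2).$$

In the stochastic integral, replace $S(t_{j+1}-s)$ by $S(k)$, and then replace $u(s)$ by $y-iyZ_s$. Each replacement costs $O_0(k^{3/2})$. Since $\int Z_s\,dZ_s=\frac12(Z^2-k\mu)$, the stochastic integral equals
$$S(k)\big[-iyZ-\tfrac12y(Z^2-k\mu)\big]+O_0(k^{3/2}).$$
When the two integrals are added, the terms containing $\mu$ cancel:
$$u(t_{j+1})=S(k)\Big[y\big(1-ik|y|^2-iZ-\tfrac12Z^2\big)\Big]+O_0(k^{3/2})+O(k^2).$$

For the scheme, Taylor's formula gives
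$$e^{-ik|y|^2-iZ}y=y\big(1-ik|y|^2-iZ-\tfrac12Z^2\big)+y\big(\tfrac i6Z^3-k|y|^2Z\big)+O(k^2).$$
The second term is odd in $Z$, so it is $O_0(k^{3/2})$. Thus $\mathfrak d_j=O_0(k^{3/2})+O(k^2)$, which is (b) with $\gamma=1$. Theorem 1 follows from Theorem 6. ∎
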